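\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amssymb,mathtools,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of sharp variational estimates]{A short proof of the sharp
variational estimates for the Schr\"odinger equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 42B25, 42B37}
\keywords{Schr\"odinger equation, variation, mixed norms, fractal estimates}

\begin{document}

\begin{abstract}
Chen and Tang found, for all $2\le p\le\infty$ and $1\le r\le\infty$, the
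Sobolev index $s(p,r)$ above which
\[
\bigl\|V^r_{[0,1]}\{e^{it\Delta}f\}\bigr\|_{L^p(\R^2)}\lesssim\|f\|_{H^s(\R^2)}
\]
holds and below which it fails. We give a short proof of their theorem. All
the upper bounds follow by H\"older's inequality from four pairs of exponents.
Three of these are the conservation of mass, the Stein--Tomas inequality and
the maximal estimate of Du, Guth and Li. The fourth follows from the fractal
estimate of Du and Zhang by duality and a single integration. All the lower
bounds follow from one elementary test.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Cauchy problem $i\partial_tu+\Delta u=0$, $u(\cdot,0)=f$, on
$\R^2\times\R$, and its solution
\[
u(x,t)=e^{it\Delta}f(x)=\frac1{(2\pi)^2}\int_{\R^2}
e^{i(x\cdot\xi-t|\xi|^2)}\widehat f(\xi)\,d\xi .
\]
For a function $F(x,t)$, a compact interval $I$ and $1\le r<\infty$, the
$r$-variation in time is
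\[
V^r_I\{F\}(x)=\sup_{\substack{t_0<\dots<t_J\\ t_k\in I}}
\Bigl(\sum_{k=1}^J|F(x,t_k)-F(x,t_{k-1})|^r\Bigr)^{1/r},
\]
and we put $V^\infty_I\{F\}(x)=2\sup_{t\in I}|F(x,t)|$. Let
\[
s(p,r)=\max\Bigl\{\frac1p+\frac1r,\ \ 1-\frac2p,\ \ \frac2p-\frac13,\ \
\frac2r+\frac1p-\frac12,\ \ \frac2r-\frac2p\Bigr\}.
\]
Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Chen--Tang {\cite[Theorem 1.1]{CT1}}]\label{main}
Let $2\le p\le\infty$ and $1\le r\le\infty$. The inequality
\begin{equation}\label{eq:main}
\bigl\|V^r_{[0,1]}\{e^{it\Delta}f\}\bigr\|_{L^p(\R^2)}
\lesssim_{p,r,s}\|f\|_{H^s(\R^2)}
\end{equation}
is true for $s>s(p,r)$ and false for $s<s(p,r)$.
\end{theorem}

Figure \ref{fig} indicates where each of the five terms is the largest.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=16cm,y=5.6cm,font=\small]
\fill[gray!20] (0.5,0.5)--(0.1667,0.5)--(0.3333,0)--(0.5,0.1667)--cycle;
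\draw (0,0) rectangle (0.5,1);
\draw (0,0.5)--(0.5,0.5);
\draw (0.1667,1)--(0.1667,0.5)--(0.3333,0)--(0.5,0.1667);
\foreach \x/\y in {0.5/0.5,0.1667/0.5,0.3333/0,0.5/0.1667}
  \fill (\x,\y) circle[radius=2pt];
\node[right] at (0.5,0.5) {$(\frac12,\frac12)$};
\node[right] at (0.5,0.1667) {$(\frac12,\frac16)$};
\node[below] at (0.3333,0) {$(\frac13,0)$};
\node[below left] at (0.1667,0.5) {$(\frac16,\frac12)$};
\node[below] at (0,0) {$(0,0)$};
\node[right] at (0.5,1) {$(\frac12,1)$};
\node at (0.083,0.75) {$\frac2r-\frac2p$};
\node at (0.333,0.75) {$\frac2r+\frac1p-\frac12$};
\node at (0.12,0.2) {$1-\frac2p$};
\node at (0.37,0.3) {$\frac1p+\frac1r$};
\node at (0.462,0.052) {$\frac2p-\frac13$};
\end{tikzpicture}
\caption{The index $s(p,r)$ in the coordinates $(1/p,1/r)$. Only the corners
of the shaded quadrilateral $P$ need an estimate of their own.}
\label{fig}
\end{figure}

\begin{remark}
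Since $s(p,\infty)\le s(p,r)$, one may add $\sup_{0\le t\le1}|e^{it\Delta}f|$
to the variation in \eqref{eq:main} without changing the index. This is
\cite[Theorem 1.2]{CT1}.
\end{remark}

The case $r=\infty$ belongs to Carleson's problem on the almost everywhere
convergence of $e^{it\Delta}f$ as $t\to0$. On the line the condition is
$s\ge1/4$, by Carleson \cite{C} and Dahlberg--Kenig \cite{DK}. In the plane,
Bourgain \cite{B} showed that $s\ge1/3$ is necessary, and Luc\`a--Rogers
\cite{LR} gave another proof. Du--Guth--Li \cite{DGL} showed that $s>1/3$ is
sufficient, by an $L^3$ maximal estimate which is essentially the case
$(p,r)=(3,\infty)$ of Theorem \ref{main}. Du--Zhang \cite{DZ} then settled
higher dimensions, up to the endpoint, by a fractal $L^2$ estimate.

Finite $r$ was treated in \cite{CT1}. The central case there is the curve
$r=3p/(3-p)$, $2\le p<3$. The contributions of unit cubes are rearranged,
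sorted according to two dyadic parameters, and summed by a weak-type argument
that mixes the estimates of \cite{DGL} and \cite{DZ}. The sequel \cite{CT2},
on dimensions $n\ge3$, keeps this rearrangement scheme for $p=2$. The other
ranges in \cite{CT1} are handled one at a time, with the help of the critical
mixed-norm theorem of Li--Miao--Yu \cite{LMY} and a variation inequality from
\cite{JSW}. One lower bound is imported from \cite{B}.

We use the theorems of \cite{DGL} and \cite{DZ} once each, and we do not
reprove them. The only other input beyond basic analysis is the Stein--Tomas
inequality. The argument runs as follows.

\begin{enumerate}
\item Sobolev's inequality on unit cubes bounds the variation by a discrete
$\ell^p\ell^r$ norm. This norm is monotone and log-convex in $(1/p,1/r)$, so
it is enough to estimate it at the four corners of $P$. In particular
\cite{LMY} and \cite{JSW} are not needed.
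\item At the corner $(p,r)=(2,6)$ we dualize. The level sets of the dual
weight are already sets to which \cite{DZ} applies, and we integrate over the
level. This replaces the rearrangement and both dyadic decompositions.
\item Duhamel's formula turns local estimates into global ones. Neither here
nor in step (1) is there a tail to estimate.
\item For necessity we invert the multiplier $e^{ih\Delta}-1$, so that the
increments of the solution can be prescribed. Three explicit frequency sets
then give the five lower bounds.
\end{enumerate}

Several ideas are borrowed. From \cite{CT1} we take the discrete norm, the
reduction by scaling, and the observation that a bound on the number of cubes
in each vertical column controls the density in \cite{DZ}; for one cube per
column this is in \cite[Section 2.1]{DZ}. H\"older's inequality in both
exponents is also used in \cite{CT2}. The $L^6_xL^2_t$ bound is due to Vega
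\cite{V}, and mixed-norm bounds were derived from \cite{DGL} by Cho--Koh--Lee
\cite{CKL}. The local-to-global principle goes back to Rogers \cite{R}. Behind
steps (1) and (4) lies the classical comparison of variation norms with Besov
norms \cite{BP}; see also \cite{GRY}. The first two frequency sets are those
of \cite{CT1}, which builds on \cite{LRS}. The third is an explicit planar
form of the example of Luc\`a--Rogers \cite{LR}.

\medskip
\noindent\textit{Organization.} Section 2 states the three quoted results.
Section 3 contains the local estimates. Sections 4 and 5 prove the two halves
of Theorem \ref{main}.

\medskip
\noindent\textit{Notation.} Implicit constants may depend on $p,r,s$ and on an
arbitrary $\eps>0$, but not on the scales $R$ and $N$. We write $B^n(0,R)$ for
a ball in $\R^n$, $\one_E$ for an indicator function, and
\[
\A=\{\xi\in\R^2:\tfrac14\le|\xi|\le\tfrac12\},\qquad
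\A^*=\{\xi\in\R^2:\tfrac18\le|\xi|\le1\}.
\]
If $f\in L^2$ and $\widehat f$ has compact support, then $e^{it\Delta}f$ is
smooth in $(x,t)$.

\section{Preliminaries}

The papers \cite{DGL,DZ} use the opposite sign for $t|\xi|^2$. Complex
conjugation shows that this makes no difference.

\begin{lemma}[Du--Guth--Li {\cite[Theorem 1.3]{DGL}}]\label{DGL}
If $R\ge1$ and $\supp\widehat f\subset\A^*$, then
\[
\Bigl\|\sup_{0<t\le R}|e^{it\Delta}f|\Bigr\|_{L^3(B^2(0,R))}
\lesssim R^\eps\|f\|_2 .
\]
\end{lemma}

\begin{lemma}[Du--Zhang {\cite[Corollary 1.7]{DZ}}, with $n=\alpha=2$]\label{DZ}
Let $R\ge1$, and let $X$ be a union of lattice unit cubes in $B^3(0,R)$.
Suppose that each ball of radius $\rho\ge1$ contains at most $\gamma\rho^2$ of
these cubes. If $\supp\widehat f\subset B^2(0,1)$, then
\[
\|e^{it\Delta}f\|_{L^2(X)}^2\lesssim\gamma^{2/3}R^{2/3+\eps}\|f\|_2^2 .
\]
\end{lemma}

\begin{lemma}[Stein--Tomas {\cite[Chapter IX]{S}}]\label{ST}
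For $h\in L^2(S^1)$,
\[
\Bigl\|\int_{S^1}e^{ix\cdot\omega}h(\omega)\,d\omega\Bigr\|_{L^6(\R^2)}
\lesssim\|h\|_{L^2(S^1)} .
\]
\end{lemma}

\section{Local estimates for the Schr\"odinger equation}

Fix an integer $R\ge1$. For $j\in\Z^2$ and integers $0\le m<R$ let
$Q_j=j+[0,1)^2$ and $B_{j,m}=Q_j\times[m,m+1]$, and define
\[
\|F\|_{p,r}=\Bigl(\sum_{j\in\Z^2}\Bigl(\sum_{m=0}^{R-1}
\|F\|_{L^2(B_{j,m})}^r\Bigr)^{p/r}\Bigr)^{1/p},
\]
with suprema for infinite exponents. This norm increases with $|F|$ and is
nonincreasing in $p$ and in $r$. By H\"older's inequality, $\log\|F\|_{p,r}$
is a convex function of $(1/p,1/r)$, and
\begin{equation}\label{eq:smallr}
\|F\|_{p,r}\le R^{1/r-1/2}\|F\|_{p,2}\qquad(1\le r\le2).
\end{equation}

\begin{lemma}\label{cubes}
For smooth $F$ on $\R^3$ and $1\le p,r\le\infty$,
\[
\bigl\|V^r_{[0,R]}\{F\}\bigr\|_{L^p(\R^2)}
\lesssim\sum_{|\alpha|\le3}\|\partial_{x,t}^\alpha F\|_{p,r}.
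\]
\end{lemma}

\begin{proof}
Let $M_{j,m}=\sup_{B_{j,m}}(|F|+|\partial_tF|)$. Fix $x\in Q_j$ and
$t_0<\dots<t_J$ in $[0,R]$, and put $m_k=\min\{\lfloor t_k\rfloor,R-1\}$. For
each $m$, the increments $|F(x,t_k)-F(x,t_{k-1})|$ with $m_{k-1}=m_k=m$ add up
to at most $\int_m^{m+1}|\partial_tF(x,t)|\,dt\le M_{j,m}$. Every other
increment is at most $M_{j,m_{k-1}}+M_{j,m_k}$, and among these each $m$
occurs at most once as $m_{k-1}$ and once as $m_k$. Hence
\[
V^r_{[0,R]}\{F\}(x)\le3\,\|(M_{j,m})_m\|_{\ell^r}\qquad(x\in Q_j),
\]
which is also clear for $r=\infty$. Sobolev's embedding $H^2\subset L^\infty$
on the unit cube of $\R^3$ gives
$M_{j,m}\lesssim\sum_{|\alpha|\le3}\|\partial^\alpha F\|_{L^2(B_{j,m})}$. Now
take the $L^p$ norm in $x$.
\end{proof}

For the rest of this section,
\[
\supp\widehat f\subset\A^*,\qquad\|f\|_2=1,\qquad Q=[0,R)^2,\qquad
u(x,t)=\one_Q(x)\,e^{it\Delta}f(x).
\]

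\subsection{The corner $(p,r)=(2,6)$}

\begin{lemma}\label{key}
We have $\|u\|_{2,6}\lesssim R^{1/3+\eps}$.
\end{lemma}

\begin{proof}
Let $d_{j,m}=\|u\|_{L^2(B_{j,m})}^2$ for $Q_j\subset Q$ and $0\le m<R$. By the
duality of $\ell^3$ and $\ell^{3/2}$, there are weights $0\le w_{j,m}\le1$
such that, for every $j$,
\[
\sum_mw_{j,m}^{3/2}\le1,\qquad
\sum_mw_{j,m}d_{j,m}=\Bigl(\sum_md_{j,m}^3\Bigr)^{1/3}.
\]
For $0<\lambda<1$, let $X_\lambda\subset B^3(0,2R)$ be the union of the cubes
$B_{j,m}$ with $w_{j,m}>\lambda$. At most $K=\min\{\lambda^{-3/2},R\}$ of them
lie above any one $Q_j$, so a ball of radius $\rho$ contains at most
$\pi K\rho^2$ of them. Lemma \ref{DZ}, with $\gamma=\pi K$, now gives
\[
\|u\|_{2,6}^2=\sum_{j,m}w_{j,m}d_{j,m}
=\int_0^1\|u\|_{L^2(X_\lambda)}^2\,d\lambda
\lesssim R^{2/3+\eps}\int_0^1\min\{\lambda^{-1},R^{2/3}\}\,d\lambda .
\]
The last integral equals $1+\frac23\log R$.
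\end{proof}

\subsection{The corners $(2,2)$, $(3,\infty)$ and $(6,2)$}

\begin{lemma}\label{corners}
We have $\|u\|_{2,2}\le R^{1/2}$, $\|u\|_{3,\infty}\lesssim R^\eps$ and
$\|u\|_{6,2}\lesssim1$.
\end{lemma}

\begin{proof}
The first bound is the conservation of mass. H\"older's inequality on each
$Q_j$ gives
\[
\|u\|_{3,\infty}\le\Bigl\|\sup_{0<t\le R}|u|\Bigr\|_{L^3(Q)},\qquad
\|u\|_{6,2}\le\|e^{it\Delta}f\|_{L^6_x(\R^2;L^2_t(\R))}.
\]
So the second bound is Lemma \ref{DGL} at scale $2R$. For the third, write
\[
e^{it\Delta}f(x)=\frac1{(2\pi)^2}\int_{1/8}^1e^{-it\rho^2}U_\rho(x)\,\rho\,d\rho,
\qquad
U_\rho(x)=\int_{S^1}e^{i\rho x\cdot\omega}\widehat f(\rho\omega)\,d\omega .
\]
Plancherel's theorem in $t$, Minkowski's inequality and Lemma \ref{ST} give
\[
\|e^{it\Delta}f\|_{L^6_xL^2_t}^2
\approx\Bigl\|\int_{1/8}^1|U_\rho|^2\rho\,d\rho\Bigr\|_{L^3}
\le\int_{1/8}^1\|U_\rho\|_{L^6}^2\,\rho\,d\rho
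\lesssim\int_{1/8}^1\|\widehat f(\rho\,\cdot)\|_{L^2(S^1)}^2\,\rho\,d\rho
\approx1.\qedhere
\]
\end{proof}

\subsection{The range $2\le p\le\infty$ and $1\le r\le\infty$}

Define $\beta=\beta(p,r)$ by $s(p,r)=1-2/p+2\beta$.

\begin{lemma}\label{local}
For $2\le p\le\infty$ and $1\le r\le\infty$, we have
$\|u\|_{p,r}\lesssim R^{\beta+\eps}$.
\end{lemma}

\begin{proof}
Put $a=1/p$, $b=1/r$ and $\Lambda(a,b)=(3a+b-1)/2$. The five terms of
$s(p,r)$, in order, give
\[
\beta=\max\bigl\{\Lambda(a,b),\ \ 0,\ \ 2a-\tfrac23,\ \
b-\tfrac12+\Lambda(a,\tfrac12),\ \ b-\tfrac12\bigr\}.
\]
Lemmas \ref{key} and \ref{corners} say that
$\|u\|_{p,r}\lesssim R^{\Lambda(a,b)+\eps}$ at the four points
$(\frac12,\frac16)$, $(\frac12,\frac12)$, $(\frac13,0)$, $(\frac16,\frac12)$.
Since $\Lambda$ is affine, log-convexity extends this bound to their convex
hull
\[
P=\{(a,b):a\le\tfrac12,\ b\le\tfrac12,\ 3a+b\ge1,\ b\ge a-\tfrac13\}.
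\]
Suppose that $b\le\frac12$ and $(a,b)\notin P$. Increasing $a$ or $b$ can only
increase the norm. If $3a+b<1$, increase $a$ to $(1-b)/3$ to reach a point of
$P$ where $\Lambda=0$. If $b<a-\frac13$, increase $b$ to $a-\frac13$ to reach
a point of $P$ where $\Lambda=2a-\frac23$. Finally, for $b>\frac12$, the bound
at $(a,\frac12)$ and \eqref{eq:smallr} give the exponent
$b-\frac12+\max\{\Lambda(a,\frac12),0\}$. In every case the exponent is at
most $\beta$.
\end{proof}

\section{Proof of the sufficiency part of Theorem \ref{main}}

We first remove the cutoff $\one_Q$.

\begin{lemma}\label{global}
Let $2\le p\le\infty$, $1\le r\le\infty$ and $\supp\widehat f\subset\A$. For
every integer $R\ge1$,
\[
\bigl\|V^r_{[0,R]}\{e^{it\Delta}f\}\bigr\|_{L^p(\R^2)}
\lesssim R^{\beta+\eps}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
Let $v=e^{it\Delta}f$. Each $\partial^\alpha_{x,t}v$ is again a solution, with
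data of Fourier support in $\A$ and of $L^2$ norm at most $\|f\|_2$. By Lemma
\ref{cubes} it is therefore enough to prove
$\|v\|_{p,r}\lesssim R^{\beta+\eps}\|f\|_2$.

Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]^2$ and
$\supp\widehat\chi\subset B^2(0,1/8)$. For $k\in\Z^2$ let
$\chi_k(x)=\chi(x/R-k)$. Then
\[
(\partial_t-i\Delta)(\chi_kv)=-iG_k,\qquad
G_k=2\nabla\chi_k\cdot\nabla v+v\,\Delta\chi_k .
\]
Put $g_{k,\sigma}=e^{-i\sigma\Delta}G_k(\cdot,\sigma)$. For $x\in Rk+Q$ and
$0\le t\le R$, Duhamel's formula gives
\[
|v(x,t)|\le|\chi_k(x)v(x,t)|
\le|e^{it\Delta}(\chi_kf)(x)|+\int_0^R|e^{it\Delta}g_{k,\sigma}(x)|\,d\sigma .
\]
Both $\chi_kf$ and $g_{k,\sigma}$ have Fourier support in $\A^*$. By
Minkowski's inequality and Lemma \ref{local}, translated by $Rk$,
\begin{equation}\label{eq:piece}
\|\one_{Rk+Q}\,v\|_{p,r}\lesssim R^{\beta+\eps}
\Bigl(\|\chi_kf\|_2+\int_0^R\|G_k(\cdot,\sigma)\|_2\,d\sigma\Bigr).
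\end{equation}
Since $\sum_k|\chi_k|^2\lesssim1$ and
$\sum_k(|\nabla\chi_k|^2+|\Delta\chi_k|^2)\lesssim R^{-2}$, conservation of
mass gives
\[
\sum_k\|\chi_kf\|_2^2\lesssim\|f\|_2^2,\qquad
\sum_k\|G_k(\cdot,\sigma)\|_2^2\lesssim R^{-2}\|f\|_2^2 .
\]
So the right side of \eqref{eq:piece} has $\ell^2_k$ norm
$\lesssim R^{\beta+\eps}\|f\|_2$. The $\ell^p_k$ norm of the left side is
$\|v\|_{p,r}$, and $p\ge2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} for $s>s(p,r)$]
Write $f=\sum_Nf_N$ over $N=1,2,4,\dots$, where $\widehat{f_1}$ is the
restriction of $\widehat f$ to $|\xi|\le1/2$ and, for $N\ge2$,
$\widehat{f_N}$ is its restriction to $N/4<|\xi|\le N/2$. For $N\ge2$, the
function $g(x)=N^{-1}f_N(x/N)$ has Fourier support in $\A$, and
\[
\|g\|_2=\|f_N\|_2,\qquad e^{it\Delta}f_N(x)=N\,(e^{iN^2t\Delta}g)(Nx).
\]
Lemma \ref{global} with $R=N^2$ gives
\[
\bigl\|V^r_{[0,1]}\{e^{it\Delta}f_N\}\bigr\|_{L^p}
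\lesssim N^{1-2/p+2\beta+2\eps}\|f_N\|_2
\lesssim N^{s(p,r)-s+2\eps}\|f\|_{H^s}.
\]
The same bound holds for $N=1$, by Lemma \ref{cubes} with $R=1$, because then
$\|\cdot\|_{p,r}\le\|\cdot\|_{L^2(\R^2\times[0,1])}$. For small $\eps$ these
bounds are summable in $N$.

As $s>s(p,\infty)$, the case $r=\infty$ shows that
$\sum_Ne^{it\Delta}f_N(x)$ converges uniformly on $[0,1]$ for almost every
$x$. Its sum is the representative of $e^{it\Delta}f$ that is continuous in
time. Countable subadditivity of $V^r_{[0,1]}$ now gives \eqref{eq:main}.
\end{proof}

\section{Proof of the necessity part of Theorem \ref{main}}

Assume throughout this section that \eqref{eq:main} holds for some $s\in\R$.
Let $\Phi(\xi)=x\cdot\xi-t|\xi|^2$. We call $(x,t)$ \emph{coherent} for a set
$\Omega\subset\R^2$ if there is $\theta\in\R$ such that $\Phi(\xi)$ is within
distance $1$ of $\theta+2\pi\Z$ for all $\xi\in\Omega$.

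\begin{lemma}\label{test}
Let $N\ge2$ and $\tau\ge0$, and let $\Omega\subset\{N\le|\xi|\le2N\}$ and
$E\subset\R^2$ have positive measure. Suppose that for each $x\in E$ there is
a closed interval $T_x\subset[0,\frac12]$ of length $\tau$ such that $(x,t)$
is coherent for $\Omega$ whenever $t\in T_x$. Then
\[
|\Omega|^{1/2}\,|E|^{1/p}\,(1+N^2\tau)^{1/r}\lesssim N^s .
\]
\end{lemma}

\begin{proof}
Let $h=N^{-2}$. On $\Omega$ we have $1\le h|\xi|^2\le4$, so
$|e^{-ih|\xi|^2}-1|\approx1$. Define $f$ by
\[
\widehat f(\xi)=\frac{\one_\Omega(\xi)}{e^{-ih|\xi|^2}-1}.
\]
Then $\|f\|_{H^s}\approx N^s|\Omega|^{1/2}$, and at a coherent point
\[
\bigl|e^{i(t+h)\Delta}f(x)-e^{it\Delta}f(x)\bigr|
=\frac1{(2\pi)^2}\Bigl|\int_\Omega e^{i\Phi(\xi)}\,d\xi\Bigr|
\ge\frac{\cos1}{(2\pi)^2}\,|\Omega| .
\]
For $x\in E$, take the times $t_k=\min T_x+kh$ with
$0\le k\le J=\lfloor N^2\tau\rfloor+1$. They lie in $[0,1]$, and
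$t_0,\dots,t_{J-1}\in T_x$. Hence
$V^r_{[0,1]}\{e^{it\Delta}f\}\gtrsim J^{1/r}|\Omega|$ on $E$, also for
$r=\infty$. Insert this in \eqref{eq:main}.
\end{proof}

In the three examples, $c=1/25$ and $N=D^3$, where $D\ge4$ is an integer that
tends to infinity.

\subsection{Counterexamples for $s<1-\frac2p$ and $s<\frac2r-\frac2p$}

For $1\le L\le N^2$ take
\[
\Omega=\{N^2\le|\xi|^2\le N^2+L\},\qquad
E=B^2\bigl(0,\tfrac1{4N}\bigr),\qquad T_x=\bigl[0,\tfrac1{2L}\bigr].
\]
Then $|\Phi(\xi)+tN^2|\le|x||\xi|+tL\le1$. Lemma \ref{test} gives
$L^{1/2}N^{-2/p}(N^2/L)^{1/r}\lesssim N^s$. The choices $L=N^2$ and $L=1$
yield $s\ge1-\frac2p$ and $s\ge\frac2r-\frac2p$.

\subsection{Counterexamples for $s<\frac1p+\frac1r$ and
$s<\frac2r+\frac1p-\frac12$}

We use the identity
\begin{equation}\label{eq:phase}
\Phi(N+\eta_1,\omega+\eta_2)-\Phi(N,\omega)
=(x_1-2Nt)\eta_1+(x_2-2t\omega)\eta_2-t|\eta|^2 .
\end{equation}
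For $1\le L\le N/2$ take
\[
\Omega=[N,N+c/L]\times[0,c],\qquad E=[0,N/2]\times[0,1],\qquad
T_x=\{t:0\le2Nt-x_1\le L\}.
\]
Then $T_x\subset[0,\frac12]$ has length $L/(2N)$, and \eqref{eq:phase} with
$\omega=0$ gives $|\Phi(\xi)-\Phi(N,0)|\le3c$ on $\Omega$. Lemma \ref{test}
gives $L^{-1/2}N^{1/p}(NL)^{1/r}\lesssim N^s$. The choices $L=1$ and $L=N/2$
yield $s\ge\frac1p+\frac1r$ and $s\ge\frac2r+\frac1p-\frac12$.

\subsection{Counterexample for $s<\frac2p-\frac13$}

For integers $0\le k\le cD$ let $\omega_k=kD^2+D/2$, and take
\[
\Omega=\bigcup_k\,[N,N+c]\times[\omega_k,\omega_k+c/N],\qquad
E=[0,N/2]\times[0,N].
\]
Then $\Omega\subset\{N\le|\xi|\le2N\}$, $|\Omega|\approx N^{-2/3}$ and
$|E|\approx N^2$. We find one coherent time for each $x\in E$.

Put $y=Nx_2/(2\pi)$. Among the $D$ consecutive integers $n$ with
$0\le n-Dx_1/(4\pi)<D$, choose the one with $n\equiv\lfloor y\rfloor\pmod D$,
and let $t=2\pi n/D^4$. Then $0\le2Nt-x_1\le4\pi$, and so $0\le t\le\frac12$.
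Moreover,
\begin{align*}
\Phi(N,\omega_k)-\Phi(N,\omega_0)&=kD^2x_2-t\,(kD^3+k^2D^4)\\
&=\frac{2\pi k(y-n)}D-2\pi nk^2
\equiv\frac{2\pi k\,(y-\lfloor y\rfloor)}D\pmod{2\pi},
\end{align*}
and the last quantity lies in $[0,2\pi c]$. Since
$|x_2-2t\omega_k|\le N$, identity \eqref{eq:phase} shows that
$|\Phi(\xi)-\Phi(N,\omega_k)|\le(4\pi+2)c$ on the $k$th rectangle of $\Omega$.
As $(6\pi+2)c<1$, the point $(x,t)$ is coherent. Lemma \ref{test} with
$T_x=\{t\}$ gives $N^{-1/3+2/p}\lesssim N^s$, and hence
$s\ge\frac2p-\frac13$.

\medskip
The five bounds together say that $s\ge s(p,r)$. This completes the proof of
Theorem \ref{main}.\qed

\end{document}
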